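\documentclass[11pt,a4paper,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\shb}{\mathcal B}
\newcommand{\shc}{\mathcal C}
\newcommand{\shf}{\mathcal F}
\newcommand{\shp}{\mathcal P}
\newcommand{\Lip}{\operatorname{Lip}}

\title{A short proof of tightness for interacting particles\\ in irregular media}
\author{Claude}
\date{Autonomous unpublished manuscript}

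\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Bondi, Issoglio and Russo on the tightness of the empirical measures of mean-field particles whose drift contains a Besov distribution of index larger than $-1/2$. The assumptions are unchanged. The argument has two ingredients: a heat semigroup bound on the drift, obtained by removing one particle from the interaction, and an elementary second moment estimate. Neither depends on the number of particles.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider $N$ particles in $\R^d$, formally governed by
\begin{equation}\label{eq:IPS}
\left\{
\begin{array}{l}
dX^{i,N}_t=F\Big(\dfrac1N\displaystyle\sum_{j=1}^N K(X^{i,N}_t-X^{j,N}_t)\Big)\,b(t,X^{i,N}_t)\,dt+dW^i_t,\quad t\in[0,T],\\
(X^{1,N}_0,\ldots,X^{N,N}_0)\sim\nu^{\otimes N}.
\end{array}
\right.
\end{equation}
Here the $W^i$ are independent Brownian motions, $\nu$ is any Borel probability on $\R^d$, $F$ has a bounded Lipschitz derivative, and $K$ is bounded and $\be$-H\"older continuous for some $\be\in(0,1/2)$. The medium $b(t,\cdot)$ is a distribution of regularity $-\al$ with $\al<\be$, so \eqref{eq:IPS} is understood as a rough martingale problem on $\R^{dN}$.

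The main result of Bondi, Issoglio and Russo \cite[Theorem 7.9 and Corollary 7.10]{BIR} asserts that the laws of one particle, and the laws of the empirical measures on path space, are tight as $N$ varies. Our purpose is to prove this result simply. It lies between two subjects, on which we recall the closest work.

\begin{enumerate}
\item \emph{SDEs with distributional drift.} In a fixed dimension, well-posedness and stability under mollification were proved by Issoglio and Russo \cite{IR}, following \cite{FIR}. These works rely on Kolmogorov equations, with constants that are not controlled as the dimension grows. Another approach rests on L\^e's stochastic sewing lemma \cite{Le}: the H\"older norm of the drift part of the solution is bounded in terms of itself on short intervals. See Section 4.5 of Butkovsky's lectures \cite{But} for an exposition.

\item \emph{Singular particle systems.} Tightness of empirical measures is classically reduced to that of single particles, see Sznitman \cite[Proposition 2.2]{Sz}. Galeati, L\^e and Mayorcas \cite{GLM} use stochastic sewing to get estimates uniform in $N$ for pairwise interactions with fractional noise. For Brownian noise their main theorem requires positive H\"older regularity, so it does not cover \eqref{eq:IPS}. Removing finitely many particles from the interaction is a known device, used with Girsanov's theorem by Toma\v sevi\'c \cite{Tom}, for instance.
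\end{enumerate}

The argument of \cite{BIR} develops Kolmogorov equations with unbounded data, extends the local time operator to distributions, and reformulates the martingale problem with $C^{1,2}$ test functions. It then restricts the problem in time and conditions one particle on the paths of the others. We use none of these steps, and no other result of \cite{BIR}. This matters for more than length, because the conditioning step fails as stated, see Remark \ref{rmk:cond}.

Instead we let the Brownian motions of all the particles smooth the drift together. Write $\shb^N_i$ for the drift of particle $i$ and $(P_t)$ for the heat semigroup on $\R^{dN}$. The proof consists of two observations.
\begin{enumerate}
\item The Lipschitz constants of $P_t\shb^N_i$ in the $N$ particle positions have a \emph{sum} of order $t^{-(1+\al)/2}$, uniformly in $N$. The reason is that removing particle $j\neq i$ changes $\shb^N_i$ by a distribution of size $O(1/N)$. This is Proposition \ref{pr:heat}.
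\item Together with $\|P_t\shb^N_i\|_\infty=O(t^{-\al/2})$, this gives $\E|A^i_t-A^i_s|^2\le C|t-s|^{2-\al}$ for the drift part $A^i$ of each particle. One sums a geometric series and expands a square. This is Proposition \ref{pr:L2}.
\end{enumerate}
Since $2-\al>1$, Kolmogorov's criterion applies to $A^i$, and tightness follows.

The self-bounding scheme in the second observation is borrowed from the sewing literature quoted above, as is the idea of estimating conditional means first. No sewing lemma is needed, however. What we add is the first observation and the direct form of the second. From the theory of singular SDEs we import only Theorem \ref{thm:IR}, a qualitative statement for fixed $N$ which identifies the solution as a limit of classical diffusions.

Section \ref{sc:prelim} collects definitions and known facts. Sections \ref{sc:heat} and \ref{sc:L2} prove the two observations. The main result is obtained in Section \ref{sc:IPS}, as Theorem \ref{thm:main} and Corollary \ref{cor:main}. The appendix, which is not needed for tightness, treats higher moments.

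\section{Setting: definitions and known results}\label{sc:prelim}

\subsection{Basic notation}

We fix $T>0$ and write $|\cdot|$ for the Euclidean norm. A point of $\R^{dN}$ is written $x=(x_1,\ldots,x_N)$, with \emph{blocks} $x_j\in\R^d$. We set $C_TE:=C([0,T];E)$ and $\Omega^m_T:=C_T\R^m$. The set $\shp(E)$ of Borel probabilities on a Polish space $E$ carries the weak topology.

In every dimension, $(P_t)$ is the semigroup generated by $\frac12\Delta$. It acts on the space variable only. For a bounded Borel function $g$, possibly vector-valued, the derivative of $P_tg$ at $x$ in the direction $v$ is $t^{-1}\E[g(x+W_t)\,(v\cdot W_t)]$, where $W$ is a Brownian motion. Since $\E|v\cdot W_t|\le\sqrt t\,|v|$, in any dimension we have
\begin{equation}\label{eq:grad}
|P_tg(x)-P_tg(y)|\le t^{-1/2}\|g\|_\infty|x-y|.
\end{equation}

\subsection{Besov-H\"older spaces}

Let $\shc^\g:=B^\g_{\infty,\infty}$ and $\shc^{\g+}:=\bigcup_{\g'>\g}\shc^{\g'}$. Likewise $C_T\shc^{\g+}=\bigcup_{\g'>\g}C_T\shc^{\g'}$. For $\be\in(0,1)$ we use on $\shc^\be$ the norm
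\[
\|u\|_{\shc^\be}:=\|u\|_\infty+\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^\be}.
\]
For every Lipschitz function $G:\R\to\R$, the definition gives
\begin{equation}\label{eq:alg}
\|uv\|_{\shc^\be}\le\|u\|_{\shc^\be}\|v\|_{\shc^\be},\qquad
\|G(u)\|_{\shc^\be}\le|G(0)|+\Lip(G)\|u\|_{\shc^\be}.
\end{equation}
We need three standard facts, in which $0<\al<\be<1$.
\begin{itemize}
\item[(a)] A tempered distribution $h$ belongs to $\shc^{-\al}$ if and only if
\begin{equation}\label{eq:norm}
\|h\|_{\shc^{-\al}}:=\sup_{0<t\le1}t^{\al/2}\|P_th\|_\infty<\infty,
\end{equation}
and this is an equivalent norm \cite[Theorem 5.3]{LR}. We always use this norm.
\item[(b)] If $h\in\shc^{-\al}$, then $P_\eps h$ is smooth and bounded, and $P_\eps h\to h$ in $\shc^{-\al'}$ as $\eps\to0$, for every $\al'>\al$ \cite[Lemma 2.2]{IRMK}. By \eqref{eq:norm}, $\|P_\eps h\|_{\shc^{-\al}}\le\|h\|_{\shc^{-\al}}$.
\item[(c)] Bony's product is a bilinear map $\shc^\be(\R^m)\times\shc^{-\al}(\R^m)\to\shc^{-\al}(\R^m)$ which agrees with the usual product when the second factor is smooth and bounded. It satisfies
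\begin{equation}\label{eq:bony}
\|uh\|_{\shc^{-\al}}\le c_m\|u\|_{\shc^\be}\|h\|_{\shc^{-\al}},
\end{equation}
see \cite[Theorems 2.82 and 2.85]{BCD}. We apply it componentwise to $\R^d$-valued $h$, and $c_m$ depends only on $m,d,\al,\be$. Only the constant $c_d$ will enter our estimates.
\end{itemize}

\subsection{The rough martingale problem}

Let $\be\in(0,1/2)$, $B\in C_T\shc^{(-\be)+}(\R^m;\R^m)$ and $\lambda\in\shp(\R^m)$. Denote by $\bar\shc^\g_c$ the closure in $\shc^\g$ of its compactly supported elements, and let $\bar\shc_c^{\g+}:=\bigcup_{\g'>\g}\bar\shc^{\g'}_c$. The following notion comes from \cite{IR} and is the one adopted in \cite{BIR}.

\begin{definition}\label{def:rMP}
A probability $\P$ on $\Omega^m_T$ solves rMP$(B,\lambda)$ if, under $\P$, the canonical process $Z$ satisfies $Z_0\sim\lambda$ and
\[
f(t,Z_t)-f(0,Z_0)-\int_0^tg(s,Z_s)\,ds
\]
is a local martingale whenever $f\in C_T\shc^{(1+\be)+}$ is a weak solution of $\partial_tf+\frac12\Delta f+\nabla f\cdot B=g$ with $g\in C_T\bar\shc^{0+}_c$ and $f(T)\in\bar\shc^{(1+\be)+}_c$.
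\end{definition}

The mollified drifts $B^n:=P_{1/n}B$ are bounded, continuous, and Lipschitz in space uniformly in time \cite[Proposition 2.4]{IRMK}. We use Definition \ref{def:rMP} only through the next result.

\begin{theorem}[{\cite[Theorems 4.3 and 4.5]{IR}}]\label{thm:IR}
The problem rMP$(B,\lambda)$ has a unique solution $\P$. If $X^n$ is the strong solution of $dX^n_t=B^n(t,X^n_t)\,dt+dW_t$ with $X^n_0\sim\lambda$, then the law of $X^n$ converges weakly to $\P$ on $\Omega^m_T$.
\end{theorem}

\section{Analytical results on the drift}\label{sc:heat}

The following assumptions are in force for the rest of the paper.

\begin{assumption}\label{ass:b}
$0<\be<\frac12$ and $b\in C_T\shc^{(-\be)+}(\R^d;\R^d)$. We fix $\al\in(0,\be)$ such that $b\in C_T\shc^{-\al}$.
\end{assumption}

\begin{assumption}\label{ass:FK}
$K\in\shc^\be(\R^d)$, and $F\in C^1(\R)$ has a bounded Lipschitz derivative.
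\end{assumption}

In \cite{BIR} the kernel $K$ is moreover a probability density of class $\shc^{\be+}$. We do not need this.

\subsection{Definition of the drift}

We recall the construction of \cite{BIR}. For a tempered distribution $h$ on $\R^d$, the distribution ``$x\mapsto h(x_i)$'' on $\R^{dN}$ is defined by $\langle T^i_h,\varphi\rangle:=\langle h,\tilde\varphi\rangle$, where $\tilde\varphi$ is the integral of $\varphi$ over all blocks but the $i$-th. Taking for $\varphi$ a Gaussian density gives $P_tT^i_h(x)=P_th(x_i)$. By \eqref{eq:norm}, the map $h\mapsto T^i_h$ is therefore an isometry for all the norms $\shc^{-\al'}$, $\al'>0$.

The drift of \eqref{eq:IPS} is $\shb^N=(\shb^N_1,\ldots,\shb^N_N)$, where
\begin{equation}\label{eq:BN}
\shb^N_i(r,\cdot):=F(\rho_i)\,T^i_{b(r)},\qquad \rho_i(x):=\frac1N\sum_{j=1}^NK(x_i-x_j).
\end{equation}
Since $F(\rho_i)\in\shc^\be(\R^{dN})$, inequality \eqref{eq:bony} shows that $\shb^N\in C_T\shc^{-\al}(\R^{dN};\R^{dN})$.

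\subsection{Heat semigroup estimates uniform in $N$}

We introduce the weights $w_{ij}:=\frac12\big(\mathbf 1_{\{i=j\}}+\frac1N\big)$, which satisfy $\sum_{j=1}^Nw_{ij}=1$.

\begin{proposition}\label{pr:heat}
There is a constant $L$, independent of $N$, such that $B=\shb^N$ satisfies
\begin{align}
|P_tB_i(r,x)|&\le L\,t^{-\al/2},\label{eq:H1}\\
|P_tB_i(r,x)-P_tB_i(r,y)|&\le L\,t^{-(1+\al)/2}\sum_{j=1}^Nw_{ij}|x_j-y_j|,\label{eq:H2}
\end{align}
for all $1\le i\le N$, $r\in[0,T]$, $t\in(0,1]$ and $x,y\in\R^{dN}$.
\end{proposition}

\begin{proof}
Fix $N$, $i$ and $r$, and put $h:=b(r)$. We prove both bounds with $L$ replaced by a constant multiple of $\|h\|_{\shc^{-\al}}$.

We may suppose that $h$ is smooth and bounded. Indeed, replacing $h$ by $P_\eps h$ does not increase its norm. Moreover, by (b) and (c), $F(\rho_i)T^i_{P_\eps h}\to F(\rho_i)T^i_h$ in $\shc^{-\al'}(\R^{dN})$ for $\al<\al'<\be$, so the images under $P_t$ converge uniformly.

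For $u:\R^{dN}\to\R$, let $\|u\|_*$ be the supremum, over the values of the other blocks, of the $\shc^\be(\R^d)$-norm of $x_i\mapsto u(x)$. The operator $P_t$ on $\R^{dN}$ is the heat convolution in $x_i$, followed by a Gaussian average in the other blocks. Applying \eqref{eq:norm} and \eqref{eq:bony} in $\R^d$ with the other blocks fixed, and then averaging, we get
\begin{equation}\label{eq:slice}
\|P_t(u\,T^i_h)\|_\infty\le c_d\,t^{-\al/2}\|u\|_*\|h\|_{\shc^{-\al}}
\end{equation}
for continuous $u$.

Let $\kappa:=\|K\|_{\shc^\be}$ and $q_j(x):=\frac1NK(x_i-x_j)$, so that $\rho_i=\sum_jq_j$. Then $\|q_j\|_*\le\kappa/N$ for every $j$, and hence $\|\rho_i-\theta q_j\|_*\le\kappa$ for $\theta\in[0,1]$. Define
\[
u_i:=F(\rho_i),\qquad
u_j:=F(\rho_i)-F(\rho_i-q_j)=q_j\int_0^1F'(\rho_i-\theta q_j)\,d\theta\quad(j\ne i).
\]
By \eqref{eq:alg},
\[
\|u_i\|_*\le|F(0)|+\kappa\|F'\|_\infty,\qquad
\|u_j\|_*\le\frac\kappa N\big(|F'(0)|+\kappa\Lip(F')\big)\quad(j\neq i).
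\]
Thus $\|u_j\|_*\le a\,w_{ij}$ for all $j$, where $a$ depends only on $F$ and $\kappa$. Taking $u=u_i$ in \eqref{eq:slice} gives \eqref{eq:H1}.

Now suppose that $x$ and $y$ differ only in the $j$-th block. The function $(F(\rho_i)-u_j)T^i_h$ does not depend on $x_j$: it vanishes if $j=i$, and it equals $F(\rho_i-q_j)h(x_i)$ otherwise. Its image under $P_t$ therefore takes the same value at $x$ and $y$. Writing $P_t=P_{t/2}P_{t/2}$ and using \eqref{eq:grad} and \eqref{eq:slice}, we obtain
\begin{align*}
|P_t\shb^N_i(r,x)-P_t\shb^N_i(r,y)|
&=|P_t(u_jT^i_h)(x)-P_t(u_jT^i_h)(y)|\\
&\le a\,c_d\|h\|_{\shc^{-\al}}(t/2)^{-(1+\al)/2}\,w_{ij}|x_j-y_j|.
\end{align*}
Changing one block at a time gives \eqref{eq:H2}. Both bounds hold with $L:=2a\,c_d\|b\|_{C_T\shc^{-\al}}$.
\end{proof}

\section{$L^2$ estimates for regular drifts}\label{sc:L2}

In this section $W$ is a $dN$-dimensional Brownian motion for a filtration $(\shf_t)$. We write $\E_s:=\E[\,\cdot\,|\shf_s]$, and $Y_{s,t}:=Y_t-Y_s$ for any process $Y$.

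\begin{proposition}\label{pr:L2}
Let $B:[0,T]\times\R^{dN}\to\R^{dN}$ be a bounded continuous function satisfying \eqref{eq:H1} and \eqref{eq:H2}. Let $X$ be a continuous adapted process such that
\[
X=X_0+W+A,\qquad A^i_t:=\int_0^tB_i(r,X_r)\,dr.
\]
Then there is a constant $C$, depending only on $\al$, $L$ and $T$, such that
\begin{equation}\label{eq:L2}
\E|A^i_{s,t}|^2\le C\,(t-s)^{2-\al},\qquad 1\le i\le N,\quad 0\le s\le t\le T.
\end{equation}
\end{proposition}

\begin{proof}
Set $\g:=1-\al/2$. For some $\delta\in(0,1]$, to be chosen later, define
\[
M:=\max_{1\le i\le N}\ \sup_{0<t-s\le\delta}\frac{\|A^i_{s,t}\|_{L^2}}{(t-s)^\g},
\]
where all times lie in $[0,T]$. This quantity is finite because $B$ is bounded.

\medskip
\emph{Step 1: the conditional mean.} Fix $i$ and $s<r$ with $r-s\le\delta$, and put $f:=B_i(r,\cdot)$. Let $\tau_k:=2^{-k}(r-s)$ and $r_k:=r-\tau_k$, so that $r_0=s$ and $r_k-r_{k-1}=\tau_k$. The increment $W_{r_{k-1},r_k}$ is independent of $\shf_{r_{k-1}}$, and $\tau_{k-1}=2\tau_k$. Hence
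\[
P_{\tau_{k-1}}f(X_{r_{k-1}})
=\E_{r_{k-1}}P_{\tau_k}f(X_{r_{k-1}}+W_{r_{k-1},r_k})
=\E_{r_{k-1}}P_{\tau_k}f(X_{r_k}-A_{r_{k-1},r_k}).
\]
Since $f$ is bounded and continuous, $P_{\tau_k}f(X_{r_k})\to f(X_r)$ almost surely and in $L^2$. Telescoping yields
\[
\E_sf(X_r)=P_{r-s}f(X_s)+\sum_{k\ge1}\E_s\big[P_{\tau_k}f(X_{r_k})-P_{\tau_k}f(X_{r_k}-A_{r_{k-1},r_k})\big].
\]
By \eqref{eq:H2}, the $L^2$-norm of the $k$-th term of the series is at most
\[
L\,\tau_k^{-(1+\al)/2}\sum_{j=1}^Nw_{ij}\|A^j_{r_{k-1},r_k}\|_{L^2}\le LM\,\tau_k^{1/2-\al}.
\]
As $\al<1/2$, the constant $S:=\sum_{k\ge1}2^{-k(1/2-\al)}$ is finite. Using \eqref{eq:H1} for the remaining term, we find
\[
\|\E_sB_i(r,X_r)\|_{L^2}\le L\,(r-s)^{-\al/2}\big(1+S\delta^{(1-\al)/2}M\big).
\]
We integrate in $r$ and use $1/\g\le2$. For $0<t-s\le\delta$ this gives
\begin{equation}\label{eq:mean}
\|\E_sA^i_{s,t}\|_{L^2}\le D\,(t-s)^\g,\qquad D:=2L\big(1+S\delta^{(1-\al)/2}M\big).
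\end{equation}

\emph{Step 2: the second moment.} Let $0<t-s\le\delta$ and let $u$ be the midpoint of $[s,t]$. Since $A^i_{s,u}$ is $\shf_u$-measurable, the Cauchy-Schwarz inequality and \eqref{eq:mean} give
\[
\E|A^i_{s,t}|^2=\E|A^i_{s,u}|^2+\E|A^i_{u,t}|^2+2\,\E\big[A^i_{s,u}\cdot\E_uA^i_{u,t}\big]
\le(2M^2+2MD)\Big(\frac{t-s}2\Big)^{2\g}.
\]
Dividing by $(t-s)^{2\g}$ and taking the supremum, we get $2^{1-\al}M^2\le M^2+MD$. Since $M$ is finite and $2^{1-\al}-1>\sqrt2-1>\frac13$, it follows that
\[
M\le3D=6L+6LS\delta^{(1-\al)/2}M.
\]
Choose $\delta$, depending only on $\al$ and $L$, such that $12LS\delta^{(1-\al)/2}\le1$. Then $M\le12L$. Cutting an arbitrary interval $[s,t]$ into $\lceil T/\delta\rceil$ equal parts and using the triangle inequality in $L^2$ proves \eqref{eq:L2}.
\end{proof}

\section{The particle system}\label{sc:IPS}

\subsection{Well-posedness}

Since $\shb^N\in C_T\shc^{-\al}(\R^{dN};\R^{dN})$, Theorem \ref{thm:IR} provides a unique solution $\P^N$ of rMP$(\shb^N,\nu^{\otimes N})$ for each $N$. As in \cite{BIR}, this is the meaning of \eqref{eq:IPS}. We denote the canonical process on $\Omega^{dN}_T$ by $(Z^{1,N},\ldots,Z^{N,N})$, and the empirical measures by
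\[
\mu^N:=\frac1N\sum_{i=1}^N\delta_{Z^{i,N}}\in\shp(\Omega^d_T),\qquad
\mu^N_t:=\frac1N\sum_{i=1}^N\delta_{Z^{i,N}_t}\in\shp(\R^d).
\]

\subsection{Tightness}

We use Kolmogorov's criterion in the following form \cite[Chapter 2, Problem 4.11]{KS}. A family of continuous $\R^d$-valued processes $Y$ with $Y_0=0$ is tight in $\Omega^d_T$ if $\E|Y_t-Y_s|^2\le C|t-s|^{1+\eta}$ for some $C,\eta>0$ common to the whole family.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:b} and \ref{ass:FK} hold and let $\nu\in\shp(\R^d)$. Then the laws of $Z^{i,N}$ under $\P^N$, for $N\ge1$ and $1\le i\le N$, form a tight family on $\Omega^d_T$.
\end{theorem}

\begin{proof}
Let $X^{N,n}$ be the strong solution of the SDE with drift $P_{1/n}\shb^N$ and initial law $\nu^{\otimes N}$. This drift satisfies \eqref{eq:H1} and \eqref{eq:H2} with the constant $L$ of Proposition \ref{pr:heat}, because $P_tP_{1/n}\shb^N_i$ is an average of translates of $P_t\shb^N_i$.

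The $i$-th block of $X^{N,n}$ is the sum of an initial value with law $\nu$, a $d$-dimensional Brownian motion, and a drift part. By Proposition \ref{pr:L2} and Kolmogorov's criterion with $\eta=1-\al$, the drift parts are tight as $i$, $N$ and $n$ vary. The laws of the other two summands do not vary, and a sum of three compact sets is compact. So for every $\eps>0$ there is a compact set $\Gamma_\eps\subset\Omega^d_T$ such that, for all $i,N,n$, the $i$-th block of $X^{N,n}$ lies in $\Gamma_\eps$ with probability at least $1-\eps$.

Now let $n\to\infty$ with $i$ and $N$ fixed. Since $\Gamma_\eps$ is closed, Theorem \ref{thm:IR} and the portmanteau theorem give
\begin{equation}\label{eq:tight}
\P^N(Z^{i,N}\in\Gamma_\eps)\ge1-\eps,
\end{equation}
which is the claim.
\end{proof}

\begin{corollary}\label{cor:main}
The laws of $\mu^N$ under $\P^N$ are tight on $\shp(\Omega^d_T)$. The laws of $(\mu^N_t)_{t\in[0,T]}$ are tight on $C_T\shp(\R^d)$.
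\end{corollary}

\begin{proof}
We repeat the argument of \cite[Proposition 2.2]{Sz}. Fix $\eps>0$ and let $U_k$ be the complement of $\Gamma_{\eps4^{-k}}$. By \eqref{eq:tight}, $\E^{\P^N}[\mu^N(U_k)]\le\eps4^{-k}$, so Markov's inequality gives $\P^N(\mu^N(U_k)>2^{-k})\le\eps2^{-k}$. Thus, with probability at least $1-\eps$, the measure $\mu^N$ belongs to
\[
\{\mu\in\shp(\Omega^d_T):\ \mu(U_k)\le2^{-k}\text{ for all }k\ge1\}.
\]
This set is closed because the $U_k$ are open, and it is compact by Prokhorov's theorem. The second claim follows because the map sending a measure on $\Omega^d_T$ to its flow of time marginals is $1$-Lipschitz for the bounded Lipschitz distances.
\end{proof}

\begin{remark}
Neither independence nor exchangeability of the initial positions was used. Both results hold, with the same proofs, for any initial laws on $\R^{dN}$ whose one-particle marginals form a tight family.
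\end{remark}

\begin{remark}\label{rmk:cond}
In the October 2026 version of \cite{BIR}, uniformity in $N$ is derived from Theorem 6.5 there. That statement concerns drifts with components $\ell(t,x)h^i(t,x_i)$. It asserts that, given the whole paths of the other coordinates, the first coordinate solves the martingale problem in which those paths are frozen in the drift. However, those paths carry information about the noise of the first coordinate.

For example, in $\R^2$ take $h^1=0$, $h^2=1$ and $\ell(t,x)=\sin x_1$, and start from the origin. Then $Z^1=W^1$ and $Z^2_t=W^2_t+\int_0^t\sin W^1_s\,ds$. The frozen drift of $Z^1$ is zero, so the assertion would make $Z^1$ independent of $Z^2$. But $\E Z^1_t=0$, while
\[
\E[Z^1_tZ^2_t]=\int_0^t\E[W^1_s\sin W^1_s]\,ds=\int_0^ts\,e^{-s/2}\,ds>0\qquad(t>0).
\]
The proof above conditions only on the past of the full system. It shows that the tightness statements of \cite{BIR} are true as formulated.
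\end{remark}

\appendix

\section{Higher moments}

The proof of \cite[Theorem 7.9]{BIR} also states a bound of order $|t-s|^{\lambda p}$, for $\lambda<\be/2$, on the $p$-th moment of the increments of a particle. A small change in Section \ref{sc:L2} gives this bound with the Brownian exponent $\lambda=1/2$.

\begin{proposition}
For every $p\ge1$ there is a constant $C$, independent of $i$ and $N$, such that
\[
\E^{\P^N}|Z^{i,N}_t-Z^{i,N}_s|^p\le C|t-s|^{p/2},\qquad s,t\in[0,T].
\]
\end{proposition}

\begin{proof}
By Jensen's inequality we may take $p\ge2$. In the proof of Proposition \ref{pr:L2}, define $M$ with the $L^p$-norm. Step 1 is unchanged and gives \eqref{eq:mean} in $L^p$.

In Step 2, cut $[s,t]$ into $m$ intervals $[t_k,t_{k+1}]$ of length $\tau=(t-s)/m$. The variables $\xi_k:=A^i_{t_k,t_{k+1}}-\E_{t_k}A^i_{t_k,t_{k+1}}$ are martingale differences with $\|\xi_k\|_{L^p}\le2M\tau^\g$. The inequalities of Burkholder and Minkowski give $\|\sum_k\xi_k\|_{L^p}\le C_p(\sum_k\|\xi_k\|^2_{L^p})^{1/2}$. Hence $\|A^i_{s,t}\|_{L^p}\le(2C_p\sqrt m\,M+mD)\tau^\g$, and so
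\[
M\le2C_p\,m^{1/2-\g}M+m^{1-\g}D.
\]
Since $\g>1/2$, we can fix $m$ such that $2C_pm^{1/2-\g}\le\frac12$. Then $M\le2m^{1-\g}D$. Choosing $\delta$ small as before, we obtain $\|A^i_{s,t}\|_{L^p}\le C(t-s)^\g$ on $[0,T]$.

Adding the Brownian increment proves the claimed bound for the blocks of $X^{N,n}$, uniformly in $i$, $N$ and $n$. The bound passes to the weak limit $\P^N$ because the functional $z\mapsto|z^i_t-z^i_s|^p$ is continuous and non-negative.
\end{proof}

\end{document}
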